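\documentclass[12pt]{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\GF}{GF}

\begin{document}

\title[A short proof of the Lehmann--Heden bound]{A short proof of the Lehmann--Heden bound for vector space partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lehmann and Heden bounded the number of $t$-dimensional members of a vector space partition of $V(2t,q)$ in terms of the number of its $d$-dimensional members, where $d<t$. We obtain their bound by estimating the size of a single union of sets. The argument has no case distinctions, and it applies to any family of pairwise trivially intersecting subspaces, whatever their dimensions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Write $V(n,q)$ for an $n$-dimensional vector space over $\GF(q)$. A family of nonzero subspaces that covers $V(n,q)$, and in which any two members intersect trivially, is a \emph{vector space partition}. It has \emph{type} $(m_k,\ldots,m_1)$ if it consists of $m_d$ spaces of dimension $d$ for $1\leq d\leq k$.

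A partition of $V(2t,q)$ into spaces of dimension $t$ is a \emph{$t$-spread}, and has $q^t+1$ members. If $a$ of these are each cut into one space of dimension $d$, where $1<d<t$, and spaces of dimension $1$, the result is a partition with $m_t=q^t+1-a$ and $m_d=a$. Lehmann and Heden \cite[Theorem~11]{LH} showed that no partition does much better when $m_d$ is small. With
\[
\mathrm{R}_q(t,d,m)=m(m-1)\,\frac{\frac12(q^{2t-2d}-1)+1-q^{t-d}}{q^t-1-m(q^{t-d}-1)}\,,
\]
their result for a partition with $m_t=q^t+1-a$ reads
\[
m_d<\frac{q^t-1}{q^{t-d}-1}\qquad\Longrightarrow\qquad a\geq m_d-\mathrm{R}_q(t,d,m_d)\,.
\]
It grew out of Lehmann's exclusion of the type $(13,6,6,0)$ in $V(8,2)$, which appears in \cite{EHSSSV}; see Heden's survey \cite{survey} for the background. The purpose of this note is to give a simpler proof.

The argument in \cite{LH}, the only earlier one known to us, assigns a type to each hyperplane and derives a system of identities for the numbers of hyperplanes of the various types. It then singles out the hyperplanes that contain no member of dimension $t$ and one or two members of dimension $d$, and combines three estimates to bound their number from both sides.

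Here the spaces of dimension $t$ get no special treatment. We apply Bonferroni's inequality once, to the annihilators of all the spaces together. The hyperplane types, the identities and the splitting into classes are then not needed. Moreover, if a space $U$ is given the weight $q^{t-\dim U}-1$, the resulting inequality factors at sight, and the numerator and denominator of $\mathrm{R}_q$ can be read off from it.

The underlying idea, that of counting the hyperplanes through one and through two members, is taken from \cite{LH}. The estimate $i-\binom i2\leq1$, used there for the spaces of dimension $d$ alone, is a pointwise form of Bonferroni's inequality. Counts of this kind go back at least to the bound of Bose and Bush \cite{BB} for orthogonal arrays, which Drake and Freeman \cite{DF} applied to partial spreads. What we add is the uniform treatment of all dimensions and the factored inequality to which it leads.

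Section~\ref{sec:2} contains this inequality, and Section~\ref{sec:3} specializes it to the theorem of Lehmann and Heden. Two examples follow in Section~\ref{sec:4}.

\section{A necessary condition}\label{sec:2}

Bonferroni's inequality states that finite sets $A_1,\ldots,A_s$ satisfy
\begin{equation}\label{eq:bonf}
|A_1\cup\dots\cup A_s|\geq\sum_i|A_i|-\sum_{i<j}|A_i\cap A_j|\,.
\end{equation}
It holds because at least $|A_j|-\sum_{i<j}|A_i\cap A_j|$ elements of any given $A_j$ lie in none of the earlier sets.

\begin{pro}\label{pro:main}
Let $U_1,\ldots,U_s$ be subspaces of $V(2t,q)$, any two of which intersect trivially. Put
\[
r_i=q^{t-\dim U_i}-1\,,\qquad \sigma_1=\sum_i r_i\,,\qquad \sigma_2=\sum_{i<j}r_ir_j\,.
\]
Then
\begin{equation}\label{eq:main}
(s-q^t-1)(q^t-1-\sigma_1)\leq\sigma_2\,.
\end{equation}
\end{pro}

\begin{proof}
Let $A_i$ be the set of nonzero linear forms on $V(2t,q)$ that vanish on $U_i$. For $i\neq j$, the set $A_i\cap A_j$ consists of those that vanish on the direct sum $U_i\oplus U_j$. Hence
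\begin{align*}
|A_i|&=q^{2t-\dim U_i}-1=q^t-1+q^tr_i\,,\\
|A_i\cap A_j|&=q^{2t-\dim U_i-\dim U_j}-1=r_i+r_j+r_ir_j\,.
\end{align*}
There are $(q^t+1)(q^t-1)$ nonzero forms in all, so \eqref{eq:bonf} gives
\[
(q^t+1)(q^t-1)\geq s(q^t-1)+q^t\sigma_1-(s-1)\sigma_1-\sigma_2\,.
\]
That is, $\sigma_2\geq(s-q^t-1)(q^t-1)-(s-q^t-1)\sigma_1$.
\end{proof}

\section{An application: the lower bound on $a$}\label{sec:3}

A space of dimension $t$ has weight $0$, so it enters \eqref{eq:main} only through $s$. The theorem is the case in which just one other dimension is used.

\begin{thm}[Lehmann and Heden]\label{thm:LH}
Suppose that $V(2t,q)$ has a vector space partition of type $(m_t,\ldots,m_1)$, and write $m_t=q^t+1-a$. For every $d<t$ with
\[
0<m_d<\frac{q^t-1}{q^{t-d}-1}\,,
\]
we have
\[
a\geq m_d-\mathrm{R}_q(t,d,m_d)\,.
\]
\end{thm}

\begin{proof}
Put $r=q^{t-d}-1$. For the $s=m_t+m_d$ members of dimension $t$ or $d$, Inequality~\eqref{eq:main} reads
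\[
(m_d-a)(q^t-1-m_dr)\leq\binom{m_d}{2}r^2\,.
\]
The second factor on the left is positive by hypothesis. We divide by it and use $\frac12r^2=\frac12(q^{2t-2d}-1)+1-q^{t-d}$ to get $m_d-a\leq\mathrm{R}_q(t,d,m_d)$.
\end{proof}

\section{Examples}\label{sec:4}

We first recover the case that motivated \cite{LH}.

\begin{example}
In $V(8,2)$, thirteen spaces of dimension $4$ and six of dimension $3$ have $s=19$, $\sigma_1=6$ and $\sigma_2=15$. If they intersected pairwise trivially, \eqref{eq:main} would give $2\cdot9\leq15$. So neither $(13,6,6,0)$ nor $(13,6,0,18)$ is the type of a partition.
\end{example}

To take several dimensions below $t$ into account, Lehmann and Heden shrink the spaces concerned to a common dimension \cite[Corollary~14]{LH}. Proposition~\ref{pro:main} does not need this step, and may therefore say more.

\begin{example}
Consider the type $(29,4,1,0,57)$ in $V(10,2)$, for which $a=4$. Theorem~\ref{thm:LH} with $d=4$ only asks that $a\geq4-\frac29$. After the four spaces of dimension $4$ are shrunk to dimension $3$, the choice $d=3$ only asks that $a\geq5-\frac{45}{8}$.

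However, the members of dimension at least $3$ have $s=34$, $\sigma_1=7$ and $\sigma_2=18$, and \eqref{eq:main} would give $24\leq18$. Thus a partition of $V(10,2)$ with $m_4=4$ and $m_3=1$ has $m_5\leq28$. This value is attained by cutting up five members of a $5$-spread.
\end{example}

\end{document}
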